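\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Multi-step Christoffel transforms and zeros]{Multi-step Christoffel transforms and zeros of multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozhan and Vaktn\"as proved that the zeros of multiple orthogonal polynomials of an Angelesco or AT system interlace with those of its one-step Christoffel transform. We find the sharp form of this theorem for transforms of every degree.

For Angelesco systems, a transform of degree $m$ that has constant sign on each interval moves every zero, of type I or type II, by at most $\lceil m/2\rceil$ places. For type II we also prove a sharp separation theorem for all real transforms, with no sign or normality assumption. In contrast, for a system that is AT at a given multi-index, multiplication by $x^2+1$ can move all the zeros past the largest original one.

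We also determine the exact ranges of $t>0$ for which multiplication by $|x-z_0|^t$ always gives interlacing in these two classes.
\end{abstract}
\maketitle

\section{Introduction}

Consider a positive measure $\mu$ on $\R$ with infinite support and finite moments, and its monic orthogonal polynomials $P_n$. A real polynomial $\Phi$ of degree $m$ defines the $m$-step Christoffel transform $\Phi\mu$, whose orthogonal polynomials we denote by $\wh P_n$. Christoffel's formula writes $\Phi\wh P_n$ as a combination of $P_n,\dots,P_{n+m}$. When $m=1$ it shows that the zeros of $\Phi\wh P_n$ and $P_n$ interlace.

A second step does not double the displacement of the zeros. If $\Phi\ge0$ is quadratic, then $\wh P_n$ depends only on the moments of $\mu$ up to order $2n+1$. So $\mu$ may be replaced by its Gauss quadrature with $n+1$ nodes, and the zeros of $\wh P_n$ are weakly separated by those of $P_{n+1}$. In the same spirit, Dimitrov, Ismail and Rafaeli~\cite{DIR} proved interlacing for the multiplier $|x-z_0|^t$, $0<t\le2$, with $z_0$ outside the interval of orthogonality.

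\medskip

For a system $\bm\mu=(\mu_1,\dots,\mu_r)$ and a multi-index $\bm n$ with $N=n_1+\dots+n_r$, a type II multiple orthogonal polynomial is a non-zero polynomial $P$ of degree at most $N$ such that
\begin{equation}\label{eq:II}
\int P(x)x^p\dd\mu_j(x)=0,\qquad 0\le p<n_j,\quad 1\le j\le r.
\end{equation}
Let $\wh P$ be such a polynomial for $\Phi\bm\mu=(\Phi\mu_1,\dots,\Phi\mu_r)$. Kozhan and Vaktn\"as~\cite{KV1} extended Christoffel's formula to this setting. From its one-step case they deduced that the zeros of $(x-z_0)\wh P$ and $P$ interlace for Angelesco and AT systems, and they proved a type I counterpart for Angelesco systems.

The determinantal formulas have since been extended to rational and matrix perturbations~\cite{KV2,Man}. Normality of Christoffel transforms was related to the location of zeros, and to interlacing at neighbouring indices, in~\cite{KV3,Koz}. Castillo and Gordillo-N\'u\~nez~\cite{CG} proved Markov's monotonicity theorem for Angelesco systems. Interlacing in particular families is studied in~\cite{MM,MMP}. For the size of the displacement under an $m$-step transform, the only general bound we know of comes from iterating~\cite{KV1}. It gives $m$ places, provided that all zeros of $\Phi$ are real and avoid the interiors of the intervals of orthogonality.

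\medskip

Our main result (Section~\ref{ss:multi}) halves this bound for Angelesco systems and removes the restriction on the zeros of $\Phi$. Let $x_k$ and $\wh x_k$ be the ordered zeros of $P$ and $\wh P$. If $\Phi$ has constant sign on each interval, then
\begin{equation}\label{eq:main}
x_{k-d}<\wh x_k<x_{k+d},\qquad d=\lceil m/2\rceil .
\end{equation}
For an arbitrary real $\Phi$, the transformed measures may change sign and $\wh P$ may be non-unique. Even then, unless it is a constant multiple of $P$, the polynomial $\Phi\wh P$ has at least $k-\lfloor m/2\rfloor$ zeros to the left of $x_k$, and symmetrically on the right. For $m=1$ this is the interlacing of $(x-z_0)\wh P$ and $P$ from~\cite{KV1}. Both constants are optimal.

The quadrature argument above fails for $r\ge2$, because the nodes of $P_{\bm n+\bm e_j}$ integrate too few moments of the measures other than $\mu_j$. In Section~\ref{ss:two} we construct a substitute. We find $N$ non-overlapping intervals $[u_k,v_k]$ such that, in degrees up to $N+2$, the conditions~\eqref{eq:II} imply a two-point condition at each pair $u_k,v_k$. The $k$-th interval is exactly the set traced by $\wh x_k$ as $\Phi$ runs over $|x-\alpha|^2$, $\alpha\in\C$.

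Sections~\ref{ss:real} and~\ref{ss:AT} treat the multipliers $|x-z_0|^t$, $t>0$. The zeros of $(x-z_0)\wh P$ and $P$ interlace for every system in the given class if and only if
\[
\begin{array}{ll}
0<t\le2 &\text{for Angelesco systems with all intervals on one side of }z_0,\\
1\le t\le2 &\text{for Angelesco systems with $z_0$ allowed between the intervals},\\
0<t\le1 &\text{for AT systems with the interval on one side of }z_0.
\end{array}
\]
In Section~\ref{ss:I} we carry~\eqref{eq:main} and the Angelesco interlacing over to type I polynomials. The tool is a multiple version of the duality of orthogonal polynomials on a finite set, see Borodin~\cite{Bor}.

In Section~\ref{ss:AT} we also show that no bound like~\eqref{eq:main} follows from the AT property at $\bm n$, even for $m=2$. We leave open whether some bound holds for systems that are AT at every multi-index. Optimality is proved in Section~\ref{ss:sharp}, and Section~\ref{ss:ex} lists consequences for classical families.

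\section{Preliminaries}

\subsection{Angelesco and AT systems}

Measures are positive and have finite moments unless stated otherwise, polynomials are real, and zeros are counted with multiplicity. We write $F\sim G$ if the zeros of $F$ and $G$ are real, simple and strictly interlacing. Zeros are listed in increasing order, and an entry with an index below or above the range of the list means $-\infty$ or $+\infty$, respectively. We fix $\bm n$ with $N\ge1$.

Let $\Delta_1,\dots,\Delta_r$ be closed intervals, possibly unbounded, numbered from left to right, with disjoint interiors $\Delta_j^\circ$. Put $\Omega=\bigcup_j\Delta_j^\circ$. An \emph{Angelesco system} consists of infinitely supported measures $\mu_j$ on $\Delta_j$. Finite supports will be needed in Section~\ref{ss:I}, so we call a system of measures on these intervals \emph{admissible} if each $\Delta_j^\circ$ contains more than $n_j$ points of $\operatorname{supp}\mu_j$. Constant sign is meant in the weak sense. If $\Phi$ has constant sign on each $\Delta_j$, we identify $\Phi\bm\mu$ with $|\Phi|\bm\mu$.

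Following~\cite{KV3}, we say that $\bm\mu$ is \emph{AT at} $\bm n$ if $\mathrm d\mu_j=w_j\dd\mu$, where $\mu$ is an infinitely supported measure on an interval $\Delta$ and the $N$ functions $x^pw_j$, $0\le p<n_j$, form a Chebyshev system on $\Delta$.

The following facts are standard, see~\cite[Ch.~23]{Ism} and, for finite supports,~\cite[Sect.~2]{CG}. A non-zero polynomial of any degree satisfying~\eqref{eq:II} changes sign at least $n_j$ times in each $\Delta_j^\circ$ in the Angelesco case, and at least $N$ times in $\Delta^\circ$ in the AT case. Hence $\bm n$ is normal: every type II polynomial has degree exactly $N$, and the monic one, $P$, is unique. Its zeros $x_1<\dots<x_N$ are simple. They lie in $\Delta^\circ$ in the AT case, and $n_j$ of them lie in $\Delta_j^\circ$ in the Angelesco case. The conclusions about $P$ hold as soon as each $\Delta_j^\circ$ contains $n_j$ points of $\operatorname{supp}\mu_j$.

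Let $X_m$ be the space of polynomials of degree at most $N+m$ that satisfy~\eqref{eq:II}. By normality it has a basis of monic polynomials of degrees $N,\dots,N+m$. If $\deg\Phi=m$, then $\Phi\wh P\in X_m$. In this notation the one-step theorem of~\cite{KV1} takes the following form. We recall the argument, which is that of~\cite{HV,KV3}.

\begin{lem}\label{lem:one}
Let $\bm\mu$ be admissible or AT at $\bm n$. If $S\in X_1$ has degree $N+1$, then $S\sim P$.
\end{lem}
\begin{proof}
Suppose a non-zero element of $X_1$ is divisible by $|x-\alpha|^2=(x-\alpha)(x-\bar\alpha)$ for some $\alpha\in\C$. The quotient is then a type II polynomial of degree less than $N$ for $|x-\alpha|^2\bm\mu$, which is impossible. So every non-trivial real combination of $S$ and $P$ has real simple zeros, and the Hermite--Kakeya--Obreschkoff theorem gives $S\sim P$.
\end{proof}

\subsection{A comparison lemma for one measure}

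Part a) of the next lemma is Markov's theorem~\cite[Thm~6.12.2]{Sze}. Part b) is a variant of the result of~\cite{DIR}.

\begin{lem}\label{lem:cmp}
Let $\sigma$ be a measure on a closed interval with endpoints $a<b$ and with at least $n$ points of support in $(a,b)$. Let $\omega$ be continuous on the interval, positive on $(a,b)$, and of polynomial growth. Let $y_k$ and $\wh y_k$ be the zeros of the $n$-th orthogonal polynomials of $\sigma$ and $\omega\sigma$.
\begin{itemize}
\item[a)] If $\omega$ is non-decreasing, then $y_k\le\wh y_k$. The inequality is strict if $\omega$ is strictly increasing and $\sigma$ has more than $n$ points of support.
\item[b)] If $a$ is finite and $\omega(x)(b-x)^2/(x-a)^2$ is non-increasing on $(a,b)$, then $\wh y_k<y_{k+1}$. Here $b-x$ is replaced by $1$ if $b=\infty$.
\end{itemize}
\end{lem}
\begin{proof}
For $\deg g<n$, Gauss quadrature gives
\[
B_z(g):=\int(x-z)g^2\dd\sigma=\sum_i\kappa_i(y_i-z)g(y_i)^2,\qquad \kappa_i>0 .
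\]
Thus $y_k\ge z$ if and only if $B_z$ is positive semidefinite on a subspace of dimension $n-k+1$, and $y_k>z$ if and only if it is positive definite on such a subspace. The same holds for the form $\wh B_z$ of $\omega\sigma$. Part a) follows by taking $z=y_k$ in
\[
\wh B_z(g)=\omega(z)B_z(g)+\int(x-z)\big(\omega(x)-\omega(z)\big)g^2\dd\sigma .
\]

For b), suppose $\wh y_k\ge z:=y_{k+1}$. Then $\wh B_z\ge0$ on a subspace $F$ of dimension $n-k+1$. The subspace $E=\{g: g(y_i)=0\text{ for }i>k+1\}$ has dimension $k+1$, and $B_z(g)<0$ for every non-zero $g\in E$ with $g(a)=0$. The requirements $(x-a)h\in E$ and $(b-x)h\in F$ amount to at most $n-2$ linear conditions, so they have a solution $h\ne0$ of degree at most $n-2$. By hypothesis there is $C>0$ with $(x-z)\omega(x)(b-x)^2\le C(x-z)(x-a)^2$ on the interval. Hence
\[
0\le\wh B_z\big((b-x)h\big)\le C\,B_z\big((x-a)h\big)<0,
\]
a contradiction.
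\end{proof}

\section{Main results}

\subsection{Two-step Christoffel transforms}\label{ss:two}

For $\alpha\in\C$, let $P^\alpha$ be the monic type II polynomial of $|x-\alpha|^2\bm\mu$, and let $x_1^\alpha<\dots<x_N^\alpha$ be its zeros.

\begin{thm}\label{thm:two}
Let $\bm\mu$ be an Angelesco system, or any admissible system. There are points
\[
u_1<x_1<v_1\le u_2<x_2<v_2\le\dots\le u_N<x_N<v_N,
\]
with $[u_k,v_k]\subset\Omega$, such that for every $k$:
\begin{itemize}
\item[i)] $\{x_k^\alpha:\alpha\in\C\}=[u_k,v_k]$;
\item[ii)] every $R\in X_2$ satisfies $R(u_k)/P(u_k)=R(v_k)/P(v_k)$, and therefore has a zero in $[u_k,v_k)$.
\end{itemize}
\end{thm}

\begin{proof}
Take a basis $P,S,T$ of $X_2$ consisting of monic polynomials of degrees $N$, $N+1$, $N+2$. By Lemma~\ref{lem:one}, $S/P$ has positive derivative and runs from $-\infty$ to $+\infty$ on each interval $(x_l,x_{l+1})$, $0\le l\le N$. So for $\lambda\in\R$ the polynomial $S_\lambda=S-\lambda P$ has one zero $\xi_l=\xi_l(\lambda)$ in each of these intervals, and it is continuous in $\lambda$. Put
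\[
c=c(\lambda)=\max_{0\le l\le N}\frac{T(\xi_l)}{P(\xi_l)},
\]
and let $E(\lambda)$ be the set of indices $l$ at which the maximum is attained. In Steps 1--3 we keep $\lambda$ fixed. For a polynomial $g$, let $Z_g(x)$ be the number of its zeros in $(-\infty,x]$.

\smallskip
\emph{Step 1: a pencil with only real zeros.} Let $T_c=T-cP$. For some $\gamma\in\R$,
\[
f(x):=\frac{T_c(x)}{S_\lambda(x)}=x+\gamma-\sum_{l=0}^N\frac{\rho_l}{x-\xi_l},\qquad
\rho_l=\Big(c-\frac{T(\xi_l)}{P(\xi_l)}\Big)\frac{P(\xi_l)}{S_\lambda'(\xi_l)}\ge0 .
\]
The poles of $f$ are the $\xi_l$ with $l\notin E(\lambda)$, and $f$ increases from $-\infty$ to $+\infty$ on each component of their complement in $\R$. For $y\in\R$, the polynomial $T_c-yS_\lambda=S_\lambda(f-y)$ therefore has $N+2$ real zeros: the $\xi_l$ with $l\in E(\lambda)$, and one solution of $f=y$ in each component. Consequently
\begin{equation}\label{eq:count}
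Z_{T_c-yS_\lambda}=Z_{S_\lambda}+\chi_y,
\end{equation}
where $\chi_y(x)=1$ if $x$ is not a pole and $f(x)\ge y$, and $\chi_y(x)=0$ otherwise.

\smallskip
\emph{Step 2: separation.} We claim that
\begin{equation}\label{eq:sep}
x_l^\alpha\le\xi_l\le x_{l+1}^\alpha\qquad\text{for all }l\in E(\lambda)\text{ and }\alpha\in\C .
\end{equation}
Since $P(\xi_l)\ne0$, the elements of $X_2$ that vanish at $\xi_l$ are exactly the combinations of $T_c$ and $S_\lambda$. The non-zero ones have only real zeros by Step 1. As $|x-\alpha|^2P^\alpha\in X_2$, we get $P^\alpha(\xi_l)\ne0$ for non-real $\alpha$.

The moments of $(1+|\alpha|^2)^{-1}|x-\alpha|^2\bm\mu$ are continuous in $\alpha$ and tend to those of $\bm\mu$ as $\alpha\to\infty$. By normality, $x_k^\alpha$ is continuous and tends to $x_k$. The open upper and lower half-planes are connected and $x_l<\xi_l<x_{l+1}$, so \eqref{eq:sep} holds for non-real $\alpha$. It holds for real $\alpha$ by continuity.

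\smallskip
\emph{Step 3: $E(\lambda)$ consists of consecutive integers.} Let $l<l'$ belong to $E(\lambda)$, and put $\alpha=\xi_l$, $\beta=\xi_{l'}$. The polynomial $T_c-f(\alpha)S_\lambda$ has a double zero at $\alpha$, and similarly for $\beta$. Hence
\[
T_c-f(\alpha)S_\lambda=(x-\alpha)^2P^\alpha,\qquad T_c-f(\beta)S_\lambda=(x-\beta)^2P^\beta ,
\]
and $P^\alpha(\beta)=P^\beta(\alpha)=0$. Also $f(\alpha)\ne f(\beta)$, because the zeros of $P^\alpha$ are simple.

By~\eqref{eq:count} we have $Z_{P^\alpha}(\beta)=l'-1+\chi_{f(\alpha)}(\beta)$, and by~\eqref{eq:sep} this number is at least $l'$. So $f(\alpha)<f(\beta)$ and $Z_{P^\alpha}(\beta)=l'$. Then~\eqref{eq:count} also gives $Z_{P^\beta}(\alpha)=l+1$. Thus
\begin{equation}\label{eq:ends}
\beta=x_{l'}^\alpha,\qquad \alpha=x_{l+1}^\beta .
\end{equation}

Set $p=P^\alpha/(x-\beta)$, $q=P^\beta/(x-\alpha)$ and $D=Z_p-Z_q$. By~\eqref{eq:count},
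\[
D=\chi_{f(\alpha)}-\chi_{f(\beta)}-\mathbf 1_{[\alpha,\beta)} .
\]
The difference $\chi_{f(\alpha)}-\chi_{f(\beta)}$ takes only the values $0$ and $1$, and it vanishes at the poles. Therefore
\begin{equation}\label{eq:D}
D\ge0\ \text{ off }[\alpha,\beta),\qquad D\le0\ \text{ on }[\alpha,\beta),\qquad D=-1\ \text{ at each pole in }(\alpha,\beta).
\end{equation}

By~\eqref{eq:ends}, $\alpha\in\Delta_i^\circ$ and $\beta\in\Delta_j^\circ$ for some $i\le j$. If $i<j$, then at the right endpoint of $\Delta_i$ we have $Z_p=n_1+\dots+n_i=Z_q+1$, contrary to~\eqref{eq:D}. So $i=j$.

Write $p=p_0p_1$ and $q=q_0q_1$, where the monic factors $p_0,q_0$ carry the $n_j-1$ zeros in $\Delta_j$. The factors $p_1,q_1$ have equally many zeros in each of the other intervals, and $D\ge0$ there. So $q_1/p_1$ is a product of factors $(x-v)/(x-u)$, with $u\le v$ lying on the same side of $\Delta_j$. Each such factor is positive and non-decreasing on $\Delta_j$, and hence so is $q_1/p_1$.

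Let $\sigma=(x-\alpha)^2(x-\beta)^2\mu_j$. For $\deg g\le n_j-2$,
\[
\int pg\dd\sigma=\int P^\alpha\cdot(x-\beta)g\cdot(x-\alpha)^2\dd\mu_j=0,
\]
and likewise $\int qg\dd\sigma=0$. Thus $p_0$ and $q_0$ are the orthogonal polynomials of degree $n_j-1$ for $|p_1|\sigma$ and $|q_1|\sigma$. These measures have at least $n_j-1$ points of support in $\Delta_j^\circ$, so Lemma~\ref{lem:cmp}\,a) gives $D\ge0$ on $\Delta_j$. By~\eqref{eq:D} there is no pole in $(\alpha,\beta)$. This means that every index between $l$ and $l'$ lies in $E(\lambda)$.

\smallskip
\emph{Step 4: varying $\lambda$.} As $\lambda\to+\infty$, we have $\xi_N/\lambda\to1$, so $T(\xi_N)/P(\xi_N)=(1+o(1))\lambda^2$. For $l<N$ we have $\xi_l\to x_{l+1}$, so $T(\xi_l)/P(\xi_l)=\lambda T(\xi_l)/S(\xi_l)=O(\lambda)$. Hence $E(\lambda)=\{N\}$ for large $\lambda$. In the same way, $E(\lambda)=\{0\}$ for large $-\lambda$.

Fix $1\le k\le N$. The sets $\{\lambda:\min E(\lambda)\le k-1\}$ and $\{\lambda:\max E(\lambda)\ge k\}$ are closed and non-empty, and they cover $\R$. So they share a point $\lambda_k$. By Step 3, both $k-1$ and $k$ lie in $E(\lambda_k)$. Define
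\[
u_k=\xi_{k-1}(\lambda_k),\qquad v_k=\xi_k(\lambda_k).
\]
By Step 3 these points lie in the same $\Delta_j^\circ$. At both of them $S/P=\lambda_k$ and $T/P=c(\lambda_k)$, while $P(u_k)P(v_k)<0$. This proves ii).

By~\eqref{eq:sep}, $x_k^\alpha\in[u_k,v_k]$ for all $\alpha$, and both endpoints are attained by~\eqref{eq:ends}. So i) follows by continuity. Finally, \eqref{eq:sep} at $\lambda_{k+1}$ gives $v_k=x_k^{u_k}\le\xi_k(\lambda_{k+1})=u_{k+1}$.
\end{proof}

\begin{rem}
For $r=1$ the points $u_k,v_k$ are consecutive zeros of $P_{N+1}$, and the theorem reduces to the quadrature argument in the introduction.
\end{rem}

\subsection{Multi-step Christoffel transforms of type II polynomials}\label{ss:multi}

\begin{thm}\label{thm:multi}
Let $\bm\mu$ be an Angelesco system and $\Phi$ a real polynomial of degree $m\ge1$. Let $\wh P$ be any real type II polynomial of $\Phi\bm\mu$ at $\bm n$.
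\begin{itemize}
\item[i)] If $\Phi$ has constant sign on each $\Delta_j$, then
\[
x_{k-\lceil m/2\rceil}<\wh x_k<x_{k+\lceil m/2\rceil},\qquad 1\le k\le N .
\]
\item[ii)] Let $\Phi$ be arbitrary, and suppose that $\Phi\wh P$ is not a constant multiple of $P$. Then for $1\le k\le N$, the polynomial $\Phi\wh P$ has at least $k-\lfloor m/2\rfloor$ zeros in $(-\infty,x_k)$ and at least $N+1-k-\lfloor m/2\rfloor$ zeros in $(x_k,\infty)$.
\end{itemize}
\end{thm}

\begin{proof}
i) Let $m\le2$ first. If $\Phi$ is a multiple of some $|x-\alpha|^2$, then $\wh x_k\in[u_k,v_k]$ by Theorem~\ref{thm:two}\,i). Otherwise the zeros of $\Phi$ are real and simple, so they lie outside $\Omega$. Theorem~\ref{thm:two}\,ii) then puts a zero of $\wh P$ in each of the $N$ disjoint intervals $[u_k,v_k)$. In both cases $x_{k-1}<\wh x_k<x_{k+1}$.

In general, the zeros of $\Phi$ in $\Omega$ have even multiplicity. So $\Phi$ is a product of $\lceil m/2\rceil$ real factors of degree at most $2$, each of constant sign on every $\Delta_j$. Apply these factors one at a time.

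\smallskip
ii) For $m=1$ this is Lemma~\ref{lem:one}. Let $m\ge2$ and fix $k$. By reflection, it is enough to show that every non-zero $R\in X_m$ has at least $k-\lfloor m/2\rfloor$ zeros in $(-\infty,x_k)$. We use induction on the number of sign changes of $R$ in $\Omega$, which is at least $N$.

Suppose there are exactly $N$, and let $Q$ be the monic polynomial with these zeros. Then $R=\Psi Q$, where $\deg\Psi\le m$ and $\Psi$ has constant sign on each $\Delta_j$, and $Q$ is the type II polynomial of $\Psi\bm\mu$. If $\Psi$ is constant, then $R$ has $k-1$ zeros below $x_k$, which suffices. If $\deg\Psi$ is even and positive, use i).

If $\deg\Psi=2e+1$, write $\Psi=(x-z_0)\Psi_0$ with $z_0\in\R\setminus\Omega$. We may assume $k>e$. By Lemma~\ref{lem:one}, $(x-z_0)Q$ has $k-e$ zeros below the $(k-e)$-th zero of the type II polynomial of $\Psi_0\bm\mu$. That zero is at most $x_k$ by i), so the claim holds in this case too.

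Now suppose there are more than $N$ sign changes. Write $R=GH$, where $H$ is monic of degree $N+1$ and vanishes at $N+1$ of them. Since \eqref{eq:II} consists of $N$ conditions, there is $K\ne0$ with $\deg K\le N$ and $GK\in X_m$. Let $I\ni0$ be the maximal open interval of those $s$ for which $H_s=H+sK$ has $N+1$ simple zeros in $\Omega$. Let $\nu(s)$ count the zeros of $H_s$ in $(-\infty,x_k)$.

We have $\nu(s)=\nu(0)$ on all of $I\cap[0,\infty)$ or on all of $I\cap(-\infty,0]$. Indeed, $H_s(x_k)$ is an affine function of $s$. If it vanishes identically or nowhere, then $\nu$ is constant on $I$. If it vanishes only at some $s_0\ne0$, choose the half that does not contain $s_0$. If it vanishes only at $0$, then the zero at $x_k$ moves with non-zero speed, and we choose the half on which it moves to the right.

Let $\widetilde H\ne0$ be the limit of $H_s/(1+|s|)$ at the far end of the chosen half. By Hurwitz's theorem it has at most $\nu(0)$ zeros in $(-\infty,x_k)$. It also has at most $N$ sign changes in $\Omega$. At a finite end this follows from the maximality of $I$, and at an infinite end $\widetilde H=\pm K$.

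Thus $G\widetilde H\in X_m$ has fewer sign changes in $\Omega$ than $R$, and no more zeros in $(-\infty,x_k)$. The induction hypothesis completes the proof.
\end{proof}

\subsection{Christoffel transforms with real exponents}\label{ss:real}

\begin{thm}\label{thm:real}
Let $\bm\mu$ be an Angelesco system, let $z_0\in\R\setminus\Omega$, and let $\wh P$ be the type II polynomial of $|x-z_0|^t\bm\mu$. Suppose that either $1\le t\le2$, or $0<t\le2$ and all $\Delta_j$ lie on one side of $z_0$. Then $(x-z_0)\wh P\sim P$.
\end{thm}

\begin{proof}
Let $a_j<b_j$ be the endpoints of $\Delta_j$. For $x_k\in\Delta_j$, define a compact interval of the extended real line by
\[
J_k=[x_k,\min(x_{k+1},b_j)]\ \text{ if }x_k>z_0,\qquad J_k=[\max(x_{k-1},a_j),x_k]\ \text{ if }x_k<z_0 .
\]
It suffices to show that $\wh P$ has a zero in the interior of each $J_k$. For $\bm y\in J=\prod_kJ_k$, consider the measures
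\begin{equation}\label{eq:vary}
|x-z_0|^t\prod_{k:\,x_k\notin\Delta_j}\frac{|x-y_k|}{1+|y_k|}\dd\mu_j(x),\qquad 1\le j\le r,
\end{equation}
where a factor with $y_k=\pm\infty$ equals $1$. Let $F(\bm y)\in\R^N$ be the ordered list of the zeros of their orthogonal polynomials of degrees $n_1,\dots,n_r$. The map $F$ is continuous, and $F(\bm y)=\bm y$ implies $\prod_k(x-y_k)=\wh P$. By Brouwer's theorem it is enough to prove that $F$ maps $J$ into its interior.

By reflection, we need only consider an interval $\Delta_j$ with $a_j\ge z_0$. The zeros of $P$ in $\Delta_j$ are those of the $n_j$-th orthogonal polynomial of $\sigma=\prod_{x_k\notin\Delta_j}|x-x_k|\,\mu_j$. The measure~\eqref{eq:vary} equals $\omega\sigma$, where on $\Delta_j^\circ$
\[
\frac{\omega'(x)}{\omega(x)}=\frac t{x-z_0}+\sum_{k:\,x_k\notin\Delta_j}\int_{x_k}^{y_k}\frac{\mathrm ds}{(x-s)^2}.
\]
The intervals of integration do not overlap. Negative terms come only from intervals in $(-\infty,z_0)$, and their sum is greater than $-1/(x-z_0)$. Under either hypothesis, therefore, $\omega'>0$.

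Positive terms come from intervals in $[z_0,a_j]\cup[b_j,\infty)$. Since $t\le2$, this gives
\[
\frac{\omega'(x)}{\omega(x)}\le\frac{t-1}{x-z_0}+\frac1{x-a_j}+\frac1{b_j-x}\le\frac2{x-a_j}+\frac2{b_j-x}.
\]
Both parts of Lemma~\ref{lem:cmp} now apply, and they place the zeros for $\omega\sigma$ in the interiors of the corresponding $J_k$.
\end{proof}

\begin{rem}\label{rem:finite}
The proofs of Theorems~\ref{thm:multi}\,i) and~\ref{thm:real} apply unchanged to finitely supported admissible systems, provided that the multiplier does not vanish on the supports.
\end{rem}

\subsection{Christoffel transforms of type I polynomials}\label{ss:I}

A type I polynomial is a non-zero vector $(A^{(1)},\dots,A^{(r)})$ with $\deg A^{(i)}<n_i$ and
\begin{equation}\label{eq:I}
\sum_{i=1}^r\int A^{(i)}(x)x^p\dd\mu_i(x)=0,\qquad 0\le p\le N-2 .
\end{equation}
For an Angelesco system it is unique up to a factor, and $A^{(j)}$ has $n_j-1$ simple zeros $\zeta_k$, all in $\Delta_j^\circ$, see~\cite{KV3}. Fix $j$ with $n_j\ge2$. We write $\wh A^{(j)}$ and $\wh\zeta_k$ for the corresponding objects of the transformed system.

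\begin{thm}\label{thm:I}
Let $\bm\mu$ be an Angelesco system.
\begin{itemize}
\item[i)] If $\Phi$ has degree $m\ge1$ and constant sign on each $\Delta_i$, then
\[
\zeta_{k-\lceil m/2\rceil}\le\wh\zeta_k\le\zeta_{k+\lceil m/2\rceil},
\]
and both inequalities are strict unless $\Phi(\wh\zeta_k)=0$.
\item[ii)] For the multipliers $|x-z_0|^t$ of Theorem~\ref{thm:real}, we have $\wh A^{(j)}\sim A^{(j)}$.
\end{itemize}
\end{thm}

\begin{proof}
Discard the measures with $n_i=0$. Let $w$ be $|\Phi|$ or $|x-z_0|^t$, and fix $z\in\Delta_j^\circ$ with $w(z)>0$.

\smallskip
\emph{Step 1: discretization.} Let $V$ be the span of $x^p$ and $wx^p$, $0\le p\le2N$, as functions on $\Delta_i$. A non-zero element of $V$ has finitely many zeros, since it is a combination of real powers of the distance to a point, or a polynomial. So $\mu_i$ is strictly positive on the non-zero non-negative elements of $V$.

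By the separating hyperplane theorem, $\mu_i$ lies in the interior of the convex cone in $V^*$ generated by evaluations at the points of $\Delta_i^\circ\cap\{w>0\}$. It stays in that cone after we subtract small multiples of finitely many such evaluations. We may therefore replace each $\mu_i$ by a measure with $M_i>n_i$ atoms in $\Delta_i^\circ\cap\{w>0\}$, with $z$ an atom of $\mu_j$, while preserving~\eqref{eq:I} for both $\bm\mu$ and $w\bm\mu$.

\smallskip
\emph{Step 2: duality.} Let $\pi_i$ be the monic polynomial whose zeros are the atoms of $\mu_i$, and let $\pi=\prod_i\pi_i$. Define a polynomial $R\ne0$ by
\[
\frac{R(x)}{\pi(x)}=\sum_i\int\frac{A^{(i)}(s)}{x-s}\dd\mu_i(s).
\]
Put $n_i^*=M_i-n_i$. By~\eqref{eq:I}, $\deg R\le\sum_in_i^*$. At an atom $s$ of $\mu_i$,
\begin{equation}\label{eq:dual}
R(s)=\pi'(s)A^{(i)}(s)\mu_i(\{s\}).
\end{equation}
For $p<n_i^*$ the polynomial $x^pA^{(i)}$ has degree at most $M_i-2$, so $\sum_ss^pA^{(i)}(s)/\pi_i'(s)=0$, the sum being over the atoms of $\mu_i$. Moreover, $\pi'\pi_i'=(\pi_i')^2\pi/\pi_i$ has constant sign on these atoms.

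Hence $R$ is a type II polynomial at $\bm n^*$ for $w\bm\nu$, where
\[
\nu_i(\{s\})=\frac1{|\pi'(s)\pi_i'(s)|\,w(s)\,\mu_i(\{s\})}.
\]
The same construction applied to $w\bm\mu$ gives a type II polynomial $\wh R$ at $\bm n^*$ for $\bm\nu$. The system $\bm\nu$ is admissible for $\bm n^*$, because $n_i^*<M_i$.

\smallskip
\emph{Step 3: counting zeros in $\Delta_j$.} Write $A=A^{(j)}$ and $\wh A=\wh A^{(j)}$, and let $z$ be the $l$-th atom of $\mu_j$. The product $AR$ has $M_j-1$ zeros in $\Delta_j$. By~\eqref{eq:dual} its values at the atoms alternate weakly in sign, and $A$ and $R$ vanish at the same atoms. Recall that weak alternation at $h$ points forces at least $h-1$ zeros in their convex hull.

If $A(z)\ne0$, then $AR$ has at least $l-1$ zeros below $z$ and at least $M_j-l$ above. If $A(z)=0$, it has at least $l-2$ below, two at $z$, and at least $M_j-l-1$ above. In both cases the total is already $M_j-1$, so these counts are exact.

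Let $Z^<_g$ and $Z^\le_g$ count the zeros of $g$ in $\Delta_j$ that are $<z$ and $\le z$, respectively. We have shown that
\[
Z_A^\le+Z_R^<=Z_A^<+Z_R^\le=l-1,
\]
and the same holds for $\wh A$ and $\wh R$. With $\delta_z(F,G)=Z_F^\le-Z_G^<$, this yields
\begin{equation}\label{eq:transfer}
\delta_z(A,\wh A)=\delta_z(\wh R,R),\qquad \delta_z(\wh A,A)=\delta_z(R,\wh R).
\end{equation}

Suppose $F$ and $G$ have equally many zeros $f_k$, $g_k$ in $\Delta_j$, and $d\ge0$. Then $\delta_z(F,G)>d$ if and only if $f_{k+d}\le z\le g_k$ for some $k$. By Remark~\ref{rem:finite}, the type II theorems apply to $\bm\nu$ and $w\bm\nu$.

In case i) they bound both quantities in~\eqref{eq:transfer} by $d=\lceil m/2\rceil$. So no $z\in\Delta_j^\circ$ with $\Phi(z)\ne0$ satisfies $\zeta_{k+d}\le z\le\wh\zeta_k$ or $\wh\zeta_k\le z\le\zeta_{k-d}$, which proves i).

In case ii), if $\Delta_j$ lies to the right of $z_0$, they give $\delta_z(A,\wh A)\le1$ and $\delta_z(\wh A,A)\le0$ for all $z\in\Delta_j^\circ$. This means $\zeta_k<\wh\zeta_k<\zeta_{k+1}$. The other side is symmetric.
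\end{proof}

\subsection{AT systems}\label{ss:AT}

\begin{thm}\label{thm:AT}
Let $\bm\mu$ be AT at $\bm n$ on $\Delta$, let $z_0\in\R\setminus\Delta^\circ$, and let $0<t\le1$. Then the type II polynomial $\wh P$ of $|x-z_0|^t\bm\mu$ satisfies $(x-z_0)\wh P\sim P$.
\end{thm}

\begin{proof}
We may take $z_0=0$ and $\Delta\subset[0,\infty)$. Let $P_t$ be the monic type II polynomial of $x^t\bm\mu$, with zeros $x_k(t)$. Fix $t>0$. For $s>0$, normality gives a unique polynomial $h_s$ of degree less than $N$ such that $h_s+P_t/(x+s)$ satisfies~\eqref{eq:II} for $x^t\bm\mu$. Differentiate the orthogonality relations in $t$ and use
\[
\log x=\int_0^\infty\Big(\frac1{1+s}-\frac1{x+s}\Big)\dd s .
\]
For each $x$ the integrand has constant sign, so Fubini's theorem applies. We obtain
\[
\partial_tP_t=-\int_0^\infty h_s\dd s,\qquad x_k'(t)=\int_0^\infty\frac{h_s(x_k(t))}{P_t'(x_k(t))}\dd s .
\]

For the AT system $x^t(x+s)^{-1}\bm\mu$, the non-zero polynomials $P_t+(x+s)h_s$ and $(x+s)P_t$ belong to $X_0$ and $X_1$. By Lemma~\ref{lem:one} their zeros interlace. So all residues of their quotient $1/(x+s)+h_s/P_t$ are non-zero and have the same sign. The residue at $-s$ is $1$, and therefore $x_k'(t)>0$.

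With $x+\varepsilon$ in place of $x$ the argument is valid down to $t=0$. Letting $\varepsilon\to0$ gives $x_k(0)\le x_k(t)$ for all $t>0$. Hence, for $0<t\le1$,
\[
x_k(0)\le x_k(t/2)<x_k(t)\le x_k(1)<x_{k+1}(0),
\]
where the last inequality is Lemma~\ref{lem:one}.
\end{proof}

If all zeros of $\Phi$ lie in $\R\setminus\Delta^\circ$, then iterating Lemma~\ref{lem:one} gives
\begin{equation}\label{eq:ATm}
x_{k-m}<\wh x_k<x_{k+m}.
\end{equation}
Without this restriction on $\Phi$ there is no bound at all.

\begin{thm}\label{thm:nobound}
For every $N$ there is a system of $N$ measures on a compact interval, AT at $\bm n=(1,\dots,1)$, for which all zeros of $P$ are negative, while all zeros of the type II polynomial of $(x^2+1)\bm\mu$ are positive.
\end{thm}

\begin{proof}
For large $L$ put
\[
P_-=\prod_{i=1}^N(x+L^i),\qquad P_+=\prod_{i=1}^N(x-L^i),\qquad f=(x^2+1)\frac{P_+}{P_-},\qquad s_i=-2L^i .
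\]
Then $f(L^i)=0$ and, as $L\to\infty$,
\[
(-1)^{N-i}f(s_i)=(12+o(1))L^{2i},\qquad (-1)^{N-i}f(L^{i+1/2})=(1+o(1))L^{2i+1}.
\]
So we can fix $L$ and points $s_i'\in(L^i,L^{i+1/2})$ with $f(s_i')=f(s_i)$. The signed measures
\[
\sigma_i=\frac{\delta_{s_i'}}{P_-(s_i')}-\frac{\delta_{s_i}}{P_-(s_i)}
\]
annihilate both $P_-$ and $(x^2+1)P_+$. The mass at $s_i'$ is positive, and the mass at $s_i$ has sign $(-1)^{i-1}$.

Form the $N\times2N$ matrix of these masses, with columns ordered as $s_N<\dots<s_1<s_1'<\dots<s_N'$. A maximal minor vanishes unless it uses one column from each pair $s_i,s_i'$. In that case it is positive, by induction and expansion along the last row.

Let $g_i$ be the convolution of $\sigma_i$ with the Gaussian density of variance $\varepsilon$. The Gaussian kernel is strictly totally positive~\cite{Kar}, so by the Cauchy--Binet formula $g_1,\dots,g_N$ is a Chebyshev system on $\R$. Also $g_1>0$. Take a compact interval $\Delta$ with all $s_i,s_i'$ in its interior. For large $C$ the weights $g_1$ and $g_i+Cg_1$, $i\ge2$, are positive on $\Delta$, and with Lebesgue measure they define a system that is AT at $\bm n$.

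The conditions~\eqref{eq:II} for this system are equivalent to $\int_\Delta Pg_i\dd x=0$, and as $\varepsilon\to0$ these converge to $\int P\dd\sigma_i=0$. By Cauchy--Binet again, the $N\times N$ moment matrices of $(\sigma_i)$ and of $((x^2+1)\sigma_i)$ are invertible. Hence $P\to P_-$ and $\wh P\to P_+$, and any small $\varepsilon$ gives the required system.
\end{proof}

\subsection{Optimality}\label{ss:sharp}

\begin{prop}
\leavevmode
\begin{itemize}
\item[i)] The constants $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$ in Theorems~\ref{thm:multi} and~\ref{thm:I}, and $m$ in~\eqref{eq:ATm}, cannot be decreased for any $m$.
\item[ii)] Theorem~\ref{thm:real} fails for each $t>2$. Theorem~\ref{thm:AT} fails for each $t>1$, even for two measures that are AT at every multi-index.
\item[iii)] If $z_0$ may lie between the intervals, then Theorem~\ref{thm:real} fails for each $0<t<1$.
\end{itemize}
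\end{prop}

\begin{proof}
We use weights of Stieltjes--Wigert type. Let $\mu$ be the log-normal law on $(0,\infty)$ with $\int x^s\dd\mu=e^{\tau s^2/2}$, and let $\mu_j=x^{\alpha_j}\mu$ with distinct $\alpha_j\in[0,1)$. This system is AT at every multi-index, and for $r=1$ it is Angelesco.

Let $\theta_1<\dots<\theta_N$ be the numbers $\alpha_j+p$, $0\le p<n_j$. For $P=\sum_ic_ix^i$, the conditions~\eqref{eq:II} say that
\[
\sum_ic_ie^{\tau i^2/2}y^i=\mathrm{const}\cdot\prod_k\big(y-e^{\tau\theta_k}\big).
\]
Hence $-c_{k-1}/c_k=(1+o(1))e^{\tau(\theta_k+k-1/2)}$ as $\tau\to\infty$. When $x$ is of this order, the terms of degrees $k-1$ and $k$ dominate all others in $P$. Multiplication by $x^t$ adds $t$ to each $\theta_k$. So for the transform $x^t\bm\mu$,
\begin{equation}\label{eq:SW}
x_k=(1+o(1))e^{\tau(\theta_k+k-1/2)},\qquad \wh x_k=e^{\tau t}x_k .
\end{equation}
Below, $\tau$ is large and $N>m$.

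\smallskip
i) For $r=1$ we have $x_{k+1}/x_k=(1+o(1))e^{2\tau}$. With $\Phi=x^m$ we get $\wh x_1>x_{\lceil m/2\rceil}$. This settles Theorem~\ref{thm:multi}\,i), and also Theorem~\ref{thm:I}\,i), since type I polynomials for $r=1$ are ordinary orthogonal polynomials.

Theorem~\ref{thm:multi}\,ii) is exact for $m=1$. For $e=\lfloor m/2\rfloor\ge1$, take $\Phi=(x^2+\varepsilon)^e(1-\varepsilon x)^{m-2e}$. For small $\varepsilon>0$, \eqref{eq:SW} with $t=2e$ gives $\wh x_{k-e+1}>x_k$ for $e\le k\le N$. So $\Phi\wh P$ has only $k-e$ zeros below $x_k$.

For~\eqref{eq:ATm}, take $r=N$, $\bm n=(1,\dots,1)$ and $\Phi=x^m$. Then $\theta_m-\theta_1<1$, so $\wh x_1>x_m$.

\smallskip
ii) By~\eqref{eq:SW}, $\wh x_1>x_2$ whenever $t>1+\theta_2-\theta_1$. For $r=1$ this reads $t>2$. For $r=2$ and $\bm n=(1,1)$, the difference $\theta_2-\theta_1$ can be arbitrarily small.

\smallskip
iii) Take $z_0=0$ and $\bm n=(1,1)$. Let $g(x)=|x|^t(x+L)/(x+\varepsilon)$. Since $t<1$, we can choose $L$ large and $\varepsilon>0$ small so that $g(1/2)>g(2)$. Then there is $y\in(1/2,1)$ with $g(1/2)(2y-1)=g(2)(2-y)$. Put
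\[
P=(x+\varepsilon)(x-1),\qquad \wh P=(x+L)(x-y),\qquad f=|x|^t\wh P/P .
\]
By the choice of $y$, $f(1/2)=f(2)$. On $(-\infty,-L)$ the function $f$ takes every positive value, so $f(s)=f(-\varepsilon/2)$ for some $s<-L$.

Let $\mu_1$ have atoms at $s$ and $-\varepsilon/2$, and $\mu_2$ at $1/2$ and $2$, all with masses $1/|P|$. On each pair $P$ takes opposite signs, so both measures annihilate $P$ and $|x|^t\wh P=fP$. The zeros $0$ and $y$ of $x\wh P$ both lie between the zeros of $P$, so interlacing fails. This persists if the atoms are spread over short intervals.
\end{proof}

\subsection{Zero interlacing: classical examples}\label{ss:ex}

\subsubsection{The Angelesco--Jacobi polynomials}
Let $P_{\bm n}^{\alpha,\beta,\gamma}$ be the type II polynomial for the weight $(1-x)^\alpha(x-a)^\beta|x|^\gamma$ on $[a,0]$ and $[0,1]$, where $a<0$ and $\alpha,\beta,\gamma>-1$. For every $\bm n$, Theorem~\ref{thm:real} gives
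\begin{align*}
P_{\bm n}^{\alpha+t,\beta,\gamma}\sim P_{\bm n}^{\alpha,\beta,\gamma}\quad\text{and}\quad P_{\bm n}^{\alpha,\beta+t,\gamma}&\sim P_{\bm n}^{\alpha,\beta,\gamma},&&0<t\le2,\\
xP_{\bm n}^{\alpha,\beta,\gamma+t}&\sim P_{\bm n}^{\alpha,\beta,\gamma},&&1\le t\le2 .
\end{align*}
By Theorem~\ref{thm:I}, the same shifts give interlacing for each type I component. The case $t=1$ is due to~\cite{MM} for type II on the diagonal, and to~\cite{KV1} in general. For type II, shifts of $\alpha$ or $\beta$ by $t<1$ also follow from that case and the monotonicity in~\cite{CG}. The range up to $t=2$ is the counterpart of the theorem of Driver, Jordaan and Mbuyi~\cite{DJM} on Jacobi polynomials.

\subsubsection{The Jacobi--Laguerre and Jacobi--Hermite polynomials}
The statements about $\beta$ and $\gamma$ hold equally for the weight $(x-a)^\beta|x|^\gamma e^{-x}$ on $[a,0]$ and $[0,\infty)$. Those about $\gamma$ hold for $|x|^\gamma e^{-x^2/2}$ on the two half-lines.

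\end{document}
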